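\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\usepackage{times}

\begin{document}

\title{Photonic crystal polarizing beam splitters that are invisible to one
polarization at all frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show analytically that a two-dimensional photonic crystal of isotropic,
lossless, nonmagnetic dielectrics, embedded in a host of intermediate index,
can be exactly invisible to one polarization at normal incidence. There is no
reflection, diffraction, or delay at any frequency or any number of layers.
The crystal has finitely many polygonal prisms per period, and its index
contrast can be arbitrarily low. Stacks of such crystals reflect the other
polarization with any prescribed extinction over any prescribed finite band,
giving a beam splitter whose reflected output is perfectly polarized. We also
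prove that the roles of the two polarizations cannot be exchanged, and that
the host cannot have the lowest index.
\end{abstract}

\maketitle

A two-dimensional (2D) photonic crystal is an array of parallel dielectric
prisms, and it acts differently on the two polarizations that propagate in its
plane. Solli \emph{et al.} \cite{Solli2003} used this property to make a
polarizer and polarizing beam splitter (PBS) for normal incidence from acrylic
pipes of index 1.61. They measured an extinction ratio of about 15,000:1
between 11.4 and 11.5 GHz, but transmitted only about 80\% of the wanted
polarization. They traced the loss to reflection at the faces and to an
oscillatory dependence on the number of layers. In a PBS such a loss also
contaminates the reflected output.

Several ways of suppressing this reflection over a wide band are known. Planar
multilayers do so at Brewster's angle, which requires oblique incidence on the
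layers \cite{MacNeille1946,Shen2014a}. Index-matched polymer multilayers do so
at normal incidence, but require birefringent materials \cite{Weber2000}. With
isotropic materials at normal incidence one can use corrugated multilayers
\cite{Ohtera1999,Grineviciute2026}, or imitate birefringence with
subwavelength structure \cite{Tyan1996,Shen2014b}. The match then rests on
numerical design or on an effective-medium approximation, and is not exact
across a band.

Brewster's condition does not involve the frequency, so one might try to fold
Brewster interfaces into a slab that faces the beam. The difficulty lies at
the corners. The plane waves in the prisms around a corner generally do not
fit together, and the corner then radiates. An exact design must make them fit
at every corner, including those on the two faces of the slab.

In this work, we give such a design. Choose any interval of refractive indices
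with the host index in its interior, any band $0<k_1\le k\le k_2$ of host
wavenumbers, and any $\eta>0$. We construct a structure of finite thickness,
periodic along its faces, with finitely many homogeneous polygonal prisms per
period and all indices in the chosen interval. At normal incidence its power
transmission $T$ and reflection $R$ satisfy
\begin{equation}
\begin{aligned}
T_{\rm TM}&=1, & R_{\rm TM}&=0 && \text{for all } k>0,\\
T_{\rm TE}&\le\eta, & R_{\rm TE}&\ge 1-\eta && \text{for } k_1\le k\le k_2 .
\end{aligned}
\label{main}
\end{equation}
As in Ref.~\cite{Solli2003}, the electric field is perpendicular to the prisms
for TM waves and parallel to them for TE waves. Outside the structure the TM
field equals the incident wave exactly, even when the period spans many
wavelengths.

The closest exact result that we know is due to King, Horsley, and Philbin
\cite{King2018}. They designed an isotropic graded-index grating that neither
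reflects nor diffracts at one frequency, and found numerically that its
transmission exceeds 99\% within $\pm8\%$ of that frequency. We share with
them, and with Ref.~\cite{Philbin2014}, the idea of deriving a medium from an
exact ray field. Exact broadband invisibility has been obtained with
anisotropic media \cite{Pendry2006,Chesnel2024} and with gain and loss
\cite{Loran2017}. To our knowledge, the first line of Eq.~\ref{main} has not
previously been achieved with isotropic, lossless, nonmagnetic materials.

We measure all indices $n$ relative to the host and take them to be
independent of frequency. The beam travels along $x$ and the prisms lie along
$z$. The TM magnetic field and the TE electric field obey
\begin{equation}
\nabla\cdot(n^{-2}\nabla H)+k^2H=0,\qquad \nabla^2E+k^2n^2E=0 .
\label{wave}
\end{equation}
We first draw the cells of the crystal in an auxiliary plane $(s,\psi)$, and
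then carry them to the physical plane by a homeomorphism
$G:(s,\psi)\mapsto(x,y)$. In a cell of index $n$ we require $G$ to be affine,
with Jacobian matrix
\begin{equation}
DG=\begin{pmatrix}\cos\phi&-\sin\phi\\ \sin\phi&\cos\phi\end{pmatrix}
\begin{pmatrix}1/n&0\\0&n\end{pmatrix},
\label{jac}
\end{equation}
where the angle $\phi$ depends on the cell. Such a map preserves area. Viewed
as functions of $x$ and $y$, the coordinates $s$ and $\psi$ are continuous and
satisfy
\begin{equation}
\nabla s=n(\cos\phi,\sin\phi),\qquad
n^{-2}\nabla s=(\partial_y\psi,-\partial_x\psi).
\end{equation}
The second relation shows that $n^{-2}\nabla s$ has zero divergence in the
sense of distributions, so it has no sources on edges or at corners. Together
with $|\nabla s|=n$, this shows that
\begin{equation}
H=e^{iks(x,y)}
\label{exact}
\end{equation}
solves the TM equation for every $k$, with bounded fields. It remains to find
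a pattern of cells for which $G$ exists and $s=x$ on both sides of the slab.

Two rules ensure that the affine pieces fit together. Define
$\gamma(z)=\arctan z-\arctan(1/z)$, so that $\gamma(1/z)=-\gamma(z)$. The edge
rule fixes the slope of an edge between indices $n$ and $n'$, and the change
of $\phi$ across it:
\begin{equation}
\frac{d\psi}{ds}=\pm\frac{1}{nn'},\qquad \phi'-\phi=\mp\gamma(n'/n).
\label{edge}
\end{equation}
We call the edge rising for the upper sign and falling for the lower sign. On
one side, Eq.~\ref{jac} sends the edge vector $(1,\pm1/nn')$ to
$(1/n,\pm1/n')$ rotated by $\phi$. On the other side it sends it to
$(1/n',\pm1/n)$ rotated by $\phi'$. By Eq.~\ref{edge} these images coincide.
The corner rule is that the changes of $\phi$ sum to zero around each vertex.
When both rules hold, $\phi$ is single valued and Eq.~\ref{jac} integrates to
a continuous map. Physically, the edge rule is Brewster's law. Mathematically,
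it is the compatibility condition for martensitic twins \cite{Ball1987}, for
which piecewise affine constructions are also known \cite{Conti2017}. We build
the pattern by following its edges toward increasing $s$, as in the
front-tracking method for shock waves \cite{Dafermos1972}.

The pattern depends on one parameter $a$, with $0<a<1$. Define $b>1$ and $\nu$
by
\begin{equation}
b-\frac1b=\frac12\left(\frac1{a^2}-a^2\right),\qquad \nu=ab .
\label{bnu}
\end{equation}
The right side of the first equation exceeds $1/a-a$ by $(1/a-a)(1-a)^2/2a$.
It follows that $1/a<b<1/a^2$, that $1<\nu<1/a$, and that
$\nu-1=O((1-a)^3)$ as $a\to1$. The angles $\arctan(ab)+\arctan(b/a)$ and
$2\arctan(1/a)$ both lie in $(0,\pi)$ and, by Eq.~\ref{bnu}, both have
cotangent $(a-1/a)/2$. They are therefore equal, which gives
\begin{equation}
\gamma(\nu)+\gamma(b/a)=2\gamma(1/a).
\label{closure}
\end{equation}

We give the pattern period 1 in $\psi$, so that it can be pictured on a
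cylinder, and fill $s<0$ with host. Four lines leave the origin toward
increasing $s$. From bottom to top they are a falling line $f$ and three
rising lines $\ell_1,\ell_2,\ell_3$. The three sectors between them have
indices $\nu$, $b$, and $a$. The edge rule gives the slopes $-1/\nu$,
$1/b\nu$, $1/ab$, and $1/a$, which increase as they must. The changes of
$\phi$ around the origin sum to
\begin{equation}
\gamma(\nu)-\gamma(b/\nu)-\gamma(a/b)-\gamma(1/a),
\end{equation}
and this vanishes by Eq.~\ref{closure}, since $b/\nu=1/a$.

The rising lines divide the cylinder into three strips: $B$ between $\ell_1$
and $\ell_2$, $A$ between $\ell_2$ and $\ell_3$, and $C$ between $\ell_3$ and
$\ell_1$. The line $f$ winds around the cylinder and crosses $C$, $A$, and $B$
in turn. On lap $j=0,1,\dots$ it separates the cells $C_j,A_j,B_j$ from the
cells $C_{j+1},A_{j+1},B_{j+1}$. We assign the indices
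\begin{equation}
n(C_j)=\nu^j,\qquad n(A_j)=a\nu^j,\qquad n(B_j)=b\nu^j ,
\end{equation}
so that $C_0$ is the host. The lines bend at each crossing to obey the edge
rule (see Table~\ref{slopes}). The four indices around a crossing have the
form $n,n',\nu n',\nu n$. The changes of $\phi$ therefore cancel in pairs, and
the corner rule holds.

\begin{table}[h]
\caption{Edges of the entrance region in the $(s,\psi)$ plane.}
\label{slopes}
\begin{ruledtabular}
\begin{tabular}{cccc}
Line & Cell below & Cell above & Slope $\times\,\nu^{2j}$\\
\hline
$\ell_1$ & $C_{j+1}$ & $B_j$ & $1/(b\nu)$\\
$\ell_2$ & $B_j$ & $A_j$ & $1/(ab)$\\
$\ell_3$ & $A_j$ & $C_j$ & $1/a$\\
$f$ & $C_j$ & $C_{j+1}$ & $-1/\nu$\\
$f$ & $A_j$ & $A_{j+1}$ & $-1/(a^2\nu)$\\
$f$ & $B_j$ & $B_{j+1}$ & $-1/(b^2\nu)$
\end{tabular}
\end{ruledtabular}
\end{table}

In $A_j$ and $B_j$ the upper rising side is steeper than the lower one, so
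these strips never close. We now show that strip $C$ does. Let $\xi_j$,
$\alpha_j$, and $\beta_j$ be the increments of $s$ while $f$ crosses $C$, $A$,
and $B$ on lap $j$. The change of $\psi$ between the leftmost and rightmost
corners of a cell is the same along its upper and lower boundaries. For $C_j$
with $j\ge1$, Table~\ref{slopes} turns this statement into
\[
a(\xi_{j-1}+\alpha_{j-1}+\beta_{j-1})-\xi_j/\nu
=-\nu\xi_{j-1}+(\alpha_{j-1}+\beta_{j-1}+\xi_j)/a .
\]
Rearranging, and treating $A_j$ and $B_j$ for $j\ge0$ in the same way, we find
\begin{align}
\left(\frac1a+\frac1\nu\right)\xi_j
&=(a+\nu)\,\xi_{j-1}-\left(\frac1a-a\right)(\alpha_{j-1}+\beta_{j-1}),
\label{recC}\\
\left(\frac1b+\frac1{a\nu}\right)\alpha_j
&=(1+b)\,\alpha_{j-1}+\left(1-\frac1b\right)(\beta_{j-1}+\xi_j),
\label{recA}\\
\left(\frac1\nu+\frac1{b\nu}\right)\beta_j
&=\left(\frac1a+a\right)\beta_{j-1}
+\left(\frac1a-\frac1\nu\right)(\xi_j+\alpha_j),
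\label{recB}
\end{align}
with $\xi_0=(1/a+1/\nu)^{-1}$ and $\alpha_{-1}=\beta_{-1}=0$.

While the $\xi_j$ remain positive, so do the $\alpha_j$ and $\beta_j$. Since
$b>1/a$ implies $1+b>1/b+1/a\nu$, we also have $\alpha_j\ge\alpha_0$. Dividing
Eq.~\ref{recC} by $1/a+1/\nu$ and using $a\nu<1$, we obtain
$\xi_j<\xi_{j-1}-(1/a-a)\alpha_0\xi_0$. Hence there is a first $J\ge1$ with
$\xi_J\le0$, and
\begin{equation}
J\le1+\frac{1}{(1/a-a)\alpha_0}=O\bigl((1-a)^{-2}\bigr)\quad\text{as }a\to1 .
\label{Jbound}
\end{equation}
Each $\xi_j$ is analytic in $a$ and tends to $1/2$ as $a\to1$, so it has only
isolated zeros. We exclude these countably many values of $a$. Then $\xi_J<0$,
which means that $\ell_3$ meets $\ell_1$ at a point $W$ before $f$ returns to
strip $C$. The cell $C_J$ is thus a triangle.

We end $\ell_1$ and $\ell_3$ at $W$. From $W$ we start a falling line $f'$ and
a rising line $\ell_4$, with a new cell of index $a\nu^{J-1}$ between them.
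The indices around $W$, counterclockwise from below, are $a\nu^J$,
$a\nu^{J-1}$, $b\nu^{J-1}$, and $\nu^J$. The changes of $\phi$ sum to
\begin{equation}
\gamma(1/\nu)-\gamma(b/a)-\gamma(\nu/b)-\gamma(a),
\end{equation}
which again vanishes by Eq.~\ref{closure}. The identity that allows the
pattern to start therefore also allows strip $C$ to end.

Beyond $W$ there are two rising lines, $\ell_2$ and $\ell_4$, and two falling
lines, $f$ and $f'$. Only four indices occur: $a\nu^{J-1}$, $a\nu^J$,
$b\nu^{J-1}$, and $b\nu^J$. Crossing either rising line exchanges $a$ and $b$,
and crossing either falling line exchanges the two powers of $\nu$. By the
edge rule, the rising sides of any one cell are parallel in this region, and
so are its falling sides. Lines of the same kind consequently never meet, and
every cell that begins beyond $W$ is a parallelogram. All vertices are
crossings of the type already checked.

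Opposite sides of a parallelogram are equal vectors. Together with the
periodicity in $\psi$, this shows that the rising edges alternate between two
fixed vectors, and so do the falling edges. For large $s$ the pattern is
therefore a doubly periodic crystal with four parallelograms per unit cell,
which we call the core. The core is invariant under a half turn about the
center of any parallelogram. We choose such a center, at $s=s_c$, and replace
the region $s>s_c$ by the half-turned image of the region $s<s_c$. The two
halves agree near $s=s_c$, and a half turn preserves both rules. We obtain a
pattern with finitely many cells per period, and with host in $s<0$ and
$s>2s_c$.

To verify the operation of this slab, we integrate Eq.~\ref{jac}, starting
from the identity map in $s<0$. Since $DG$ is periodic in $\psi$, we have
$G(s,\psi+1)-G(s,\psi)=(0,1)$ everywhere. In $s>2s_c$ the map is a rigid
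motion, and this relation forces it to be a translation. Thus $G$ differs from
the identity by a bounded function, so it is onto and has degree one. Its
Jacobian is positive, so every point off the images of the edges has exactly
one preimage. A piecewise affine map with positive Jacobian is open. Two
points with a common image would therefore produce an open set of doubly
covered points, which is impossible. Hence $G$ is a homeomorphism, and the
physical prisms fill the plane without gaps or overlaps.

Because $G$ preserves the area of one period of $0\le s\le2s_c$, the final
translation has no $x$ component. Thus $s=x$ on both sides, and
Eq.~\ref{exact} reduces to $H=e^{ikx}$ everywhere outside the slab. Any other
solution with the same incident wave differs from this one by a field that, by
energy conservation, carries no power away. We may rescale the slab to any
period $\Lambda$ and place any number of slabs in succession. This proves the
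first line of Eq.~\ref{main}.

All the indices lie between $a$ and $b\nu^J$. By Eq.~\ref{Jbound} and
$\nu-1=O((1-a)^3)$, both limits tend to 1 as $a\to1$, so the indices fit in
any interval around that of the host. For example, $a=4/5$ gives
$b\approx1.2569$ and $\nu\approx1.0055$. Equations~\ref{recC}--\ref{recB} then
give $\xi_0,\dots,\xi_4\approx0.446$, $0.335$, $0.223$, $0.110$, $-0.006$, so
$J=4$. With a host of absolute index 1.25, the fifteen indices run from 1 to
1.606, within the range spanned by air and acrylic. The choice $a=1/2$ gives
$J=1$ and needs only six materials, at an index ratio of 5.3.

We turn to the TE wave. Since $|\nabla s|=n$ and $s=x$ on both faces,
integration over one period of the slab gives
\begin{equation}
\iint(n^2-1)\,dx\,dy=\iint|\nabla s-\hat{\bm x}|^2\,dx\,dy
\ge\iint(n-1)^2\,dx\,dy>0 .
\label{excess}
\end{equation}
Let $m^2$ be the area average of $n^2$ in the core. Letting the core grow long
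in Eq.~\ref{excess}, we see that $m>1$. We first bound the transmission of a
planar stack made from layers of index $m$, and then show that our slabs can
replace those layers. Combining quarter-wave stacks of different periods is a
standard way to widen a stop band \cite{Shen2014a}. A bound for the whole band
must, however, exclude transmission resonances between the stacks.

Take as one period a layer of index $m$ and thickness $d/m$, between two host
layers of thickness $d/2$. Put $\theta=kd$ and $\rho=(m-1)/(m+1)$. For a field
$u(x)$, multiplying the three layer matrices shows that $\bm v=(u,u'/k)$ is
transferred by
\begin{equation}
M=\left(1-\frac{2\sin^2\theta}{1-\rho^2}\right)I
+\frac{2\sin\theta}{1-\rho^2}
\begin{pmatrix}0&\cos\theta-\rho\\-\cos\theta-\rho&0\end{pmatrix}.
\label{transfer}
\end{equation}
This matrix has unit determinant and preserves the form
\begin{equation}
Q_\theta(\bm v)=\cos\theta\,|\bm v|^2+\rho\left(|u|^2-|u'/k|^2\right).
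\end{equation}
We may assume $k_1<k_2$. We use $P$ sections, where $P$ is large enough that
$h=\ln(k_2/k_1)/(P-1)$ is at most $\min(\rho/2,1/4)$. Section $j$ has $N_j$
periods, with $d_j=(\pi/2k_2)e^{(j-1)h}$ and $\theta_j=kd_j$. Let $\bm v_0$ be
the value of $\bm v$ at the entrance and $\bm v_j$ its value after section
$j$. For unit incident amplitude, $|\bm v_0|^2=2(1+R)$ and $|\bm v_P|^2=2T$,
and their sum is 4.

Fix $k$ in the band. Let $q$ be the last section with $\theta_q\le\pi$, and
put $N'=\sum_{j>q}N_j$. One period changes $|\bm v|$ by at most a factor $m$,
so $|\bm v_q|\le m^{N'}|\bm v_P|$. Since $Q_{\theta_j}$ is conserved through
section $j$, the following sum telescopes:
\begin{equation}
\sum_{j=1}^{q-1}(\cos\theta_j-\cos\theta_{j+1})|\bm v_j|^2
=Q_{\theta_1}(\bm v_0)-Q_{\theta_q}(\bm v_q)\le8m^{2N'} .
\label{telescope}
\end{equation}
Every term on the left is nonnegative. Some section $p$ has
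$|\ln(2\theta_p/\pi)|\le h/2$, and hence $|\cos\theta_p|\le h\le\rho/2$. The
phases of this section and its neighbors lie between 1.07 and 2.29, where
consecutive cosines differ by at least $0.8h$. Equation~\ref{telescope} then
bounds both $|\bm v_{p-1}|^2$ and $|\bm v_p|^2$ by $10m^{2N'}/h$. If either
vector is at an end of the stack, its bound is immediate.

In section $p$, Eq.~\ref{transfer} has eigenvalues $-e^{\pm\kappa}$ and real
unit eigenvectors $\bm e_\pm$, with
\begin{equation}
\tanh^2\frac\kappa2=\frac{\rho^2-\cos^2\theta_p}{\sin^2\theta_p}
\ge\frac{3\rho^2}{4},\qquad
D=|\det(\bm e_+,\bm e_-)|=\frac{\sqrt{\rho^2-\cos^2\theta_p}}{\rho}
\ge\frac{\sqrt3}{2}.
\end{equation}
Write $\bm v_{p-1}=c_+\bm e_++c_-\bm e_-$. Then $|c_-|\le|\bm v_{p-1}|/D$ and
$|c_+|\le e^{-\kappa N_p}|\bm v_p|/D$. The conserved flux
$T={\rm Im}(u^*u')/k$ is at most $D|c_+||c_-|$, so
\begin{equation}
T\le\frac{12}{h}\,m^{2N'}e^{-\sqrt3\,\rho N_p}.
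\label{extinction}
\end{equation}
For a band of up to one octave, $N'=0$, and equal $N_j$ give exponential
extinction throughout the band. For a wider band, $N'$ counts only sections
beyond $p$. We can therefore choose $N_P,N_{P-1},\dots,N_1$ in that order so
that $T\le\eta/2$ for all $k_1\le k\le k_2$.

Now fix this planar stack, with permittivity $\epsilon_0(x)$ on $0\le x\le L$.
Replace each layer of index $m$ by one of our slabs, with period $\Lambda$ and
with $s_c$ chosen to match the thickness to within $O(\Lambda)$. An overbar
will denote the average over $y$. The end regions of each slab have thickness
$O(\Lambda)$, and in the core $\overline{n^2}$ has mean $m^2$ and period
$O(\Lambda)$. Hence $F(x)=\int_0^x(\overline{n^2}-\epsilon_0)\,dx'$ is
uniformly $O(\Lambda)$. Write $E=u(x)+w(x,y)$ with $\overline w=0$, and let
$\Pi$ be the operation of subtracting the average over $y$. The TE equation
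becomes
\begin{equation}
u''+k^2\,\overline{n^2}\,u+k^2\,\overline{n^2w}=0,\qquad
(-\nabla^2-k^2\Pi n^2)\,w=k^2\bigl(n^2-\overline{n^2}\bigr)u .
\label{split}
\end{equation}
On functions of zero average, the operator acting on $w$ is bounded below by
$(2\pi/\Lambda)^2-k^2n_{\max}^2$. For small $\Lambda$ we can thus solve for
$w$ in terms of $u$. The term $\overline{n^2w}$ vanishes outside $[0,L]$, and
its $L^2(0,L)$ norm is $O(\Lambda^2)$ times that of $u$.

For any test function $\chi\in H^1(0,L)$, the equation for $u$ and its
radiation conditions give
\begin{multline}
\int_0^L(u'\chi'-k^2\epsilon_0u\chi)\,dx-ik\,[u(0)\chi(0)+u(L)\chi(L)]\\
=-2ik\chi(0)+k^2\int_0^L\bigl(F'u+\overline{n^2w}\bigr)\chi\,dx .
\end{multline}
The left side is the form for the planar stack. It is invertible by the
Fredholm alternative, because a solution with no incident wave has
$u(L)=u'(L)=0$ and so vanishes. Its inverse is continuous in $k$, and hence
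bounded on the band. Integrating $F'$ by parts shows that the last integral is
at most $O(\Lambda)\|u\|_{H^1}\|\chi\|_{H^1}$. A Neumann series now shows that
the transmitted amplitude differs from the planar one by $O(\Lambda)$,
uniformly on the band. For small enough $\Lambda$ we have $T_{\rm TE}\le\eta$.
No diffracted order propagates, so the remaining power is reflected
specularly. This completes the proof of Eq.~\ref{main}.

We note that a narrow-band polarizer needs no small-period limit. For a single
slab of fixed period and small $k$, the Born series for Eq.~\ref{split}
converges. It gives the reflection amplitude
$r=(ik/2)\int(\overline{n^2}-1)\,dx+O(k^2)$, which is nonzero by
Eq.~\ref{excess}. By the analytic Fredholm theorem, the scattering problem is
then uniquely solvable with $r\ne0$ at all but isolated values of $k$ in
$0<k<2\pi/\Lambda$. If $|r|=1$, one slab suffices. Otherwise, place $N$ slabs
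so that their reflections add in phase, and widen each gap by a whole number
of wavelengths. The evanescent coupling decays exponentially with the gap, and
$T_{\rm TE}$ tends to the usual value for $N$ lossless reflectors in phase,
${\rm sech}^2(N\,{\rm artanh}|r|)$. This is as small as we wish, while
$T_{\rm TM}$ remains exactly 1.

The crystal of Ref.~\cite{Solli2003} stands in air and can transmit either
polarization, depending on the band. Neither feature is compatible with
invisibility at all frequencies. Consider any laterally periodic slab of
finite thickness, with $n$ real and bounded between positive constants.
Suppose that one polarization has reflection amplitude 0 and transmission
amplitude 1 along a sequence $k\to0$. The scattered field $g$ then decays
outside the slab, and $\overline g$ vanishes there. It therefore obeys a
Poincar\'e inequality $\|g\|\le{\rm const}\,\|\nabla g\|$ on one period.
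Multiplying the equation for $g$ first by $g^*$ and then by $e^{-ikx}$,
integrating, and combining the results, we find
\begin{align}
\iint\left(|\nabla g|^2-k^2n^2|g|^2\right)&=-k^2\iint(n^2-1)
&&\text{(TE)},\label{noTE}\\
\iint\left(n^{-2}|\nabla g|^2-k^2|g|^2\right)&=k^2\iint(n^{-2}-1)
&&\text{(TM)}.\label{noTM}
\end{align}
For small $k$, both left sides are positive unless $g=0$. In the TE case the
source of $g$ is $k^2(n^2-1)e^{ikx}$, so $\|\nabla g\|=O(k^2)$ and the left
side of Eq.~\ref{noTE} is $O(k^4)$. This forces $\iint(n^2-1)=0$, then $g=0$,
and finally $n\equiv1$. Only the TM wave can therefore be the invisible one.
In the TM case, Eq.~\ref{noTM} shows that $n\ge1$ everywhere again forces
$n\equiv1$. Some prisms must have a lower index than the host.

In designing a device, one must allow for the outer faces of the host, which
need antireflection treatment like those of a cube beam splitter.
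Equation~\ref{exact} is exact for a plane wave at normal incidence, for ideal
prisms, and at frequencies where the materials keep the prescribed index
ratios. We have not analyzed tolerances, and we report no experiment or
simulation. Low contrast also has a cost, since the number of materials grows
and $m$ approaches 1. The stacks prescribed by Eq.~\ref{extinction} are then
much thicker than the twenty layers of Ref.~\cite{Solli2003}, and we have not
tried to minimize their thickness.

In conclusion, isotropic dielectric prisms can be assembled into a photonic
crystal that a normally incident TM wave crosses at Brewster's angle at every
interface, with no radiation from any corner. The reflection of the wanted
polarization is thereby removed exactly, at all frequencies and for any number
of layers. The extinction and bandwidth for the TE wave can then be raised
without limit, while the reflected beam contains no TM light.

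\end{document}
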